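\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal{A}}

\title{A short proof that the maximum anti-forcing number of a hexagonal system is its Fries number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei, Yeh and Zhang proved that the maximum anti-forcing number of a hexagonal system equals its Fries number. We give a short proof of this theorem. The case analysis along the boundary of an alternating cycle is replaced by one operation: rotate all the hexagons of greatest height inside the cycle. A count of translates shows that more alternating cycles are gained than lost. The same count gives the later strengthening by Zhou and Zhang, on perfect matchings whose anti-forcing number is within one of the maximum.
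\end{abstract}

\section{Introduction}

Let $G$ be a finite graph with a perfect matching $M$. We call the edges of $G$ outside $M$ \emph{free}. A cycle is \emph{$M$-alternating} if every second edge of it lies in $M$. A set $S$ of free edges is an \emph{anti-forcing set} of $M$ if $M$ is the only perfect matching of $G-S$. The least size of such a set is the \emph{anti-forcing number} $af(G,M)$, and $Af(G)$ is the largest value of $af(G,M)$ over all perfect matchings $M$. Anti-forcing numbers of graphs go back to Vuki\v{c}evi\'c and Trinajsti\'c \cite{VT}. The version for a single perfect matching is due to Lei, Yeh and Zhang \cite{LYZ} and, independently, to Klein and Rosenfeld \cite{KR}.

A \emph{hexagonal system} $H$ consists of a cycle of the hexagonal lattice and everything inside it. We identify a hexagon of $H$ with its boundary cycle. Write $fries(M)$ for the number of $M$-alternating hexagons of $H$. The \emph{Fries number} $Fries(H)$, a classical measure of the stability of a benzenoid hydrocarbon, is the largest value of $fries(M)$. The main theorem of \cite{LYZ} is the following.

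\begin{thm}[Lei, Yeh and Zhang \cite{LYZ}]\label{old}
If a hexagonal system $H$ has a perfect matching, then $Af(H)=Fries(H)$.
\end{thm}

It was later sharpened as follows.

\begin{thm}[Zhou and Zhang \cite{ZZ}]\label{oldplus}
If $M$ is a perfect matching of a hexagonal system $H$ and $af(H,M)\geq Af(H)-1$, then $af(H,M)=fries(M)$.
\end{thm}

The proofs in \cite{LYZ} and \cite{ZZ} are the only ones we know. Both use the Lucchesi--Younger theorem to pass to a family of alternating cycles, make the whole family non-crossing, and take an innermost member that is not a hexagon. Most of the work comes after that. In \cite{LYZ} a staircase of hexagons along this cycle, taken from Zheng and Chen \cite{ZC}, is analysed row by row, by an induction with several cases. In \cite{ZZ} two such staircases are analysed, and their alternating hexagons are rotated.

In this paper we prove both theorems without examining the shape of the cycle. We keep from \cite{LYZ,ZZ} the reduction to families of cycles and the plan of improving an extremal family by rotating hexagons; Claim 1 below is a one-cycle form of their uncrossing step. We also use Thurston's height function \cite{Th}, together with the standard observation that a highest hexagon can be rotated. (Aliyev and Gladkov \cite{AG} have applied height functions to a different question, lower bounds on forcing numbers.) What is new is to rotate the \emph{whole top level} inside the cycle, and to compare gains with losses by translating sets of hexagons. The only result used without proof is the Lucchesi--Younger theorem. It enters exactly as in the earlier proofs, in a step that is valid for all plane bipartite graphs.

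\section{Anti-forcing numbers and compatible cycles}

The material of this section is known \cite{LYZ,ZZ}; we include the short proofs. Let $M$ be a perfect matching of a hexagonal system $H$, and colour the vertices of the lattice properly with black and white. Let $\vec H(M)$ be the orientation of $H$ in which the edges of $M$ run from white to black and the free edges from black to white. Its directed cycles are precisely the $M$-alternating cycles. To \emph{rotate} a collection of disjoint $M$-alternating cycles is to exchange the matched and the free edges on them. This gives a perfect matching $M'$, and $\vec H(M')$ arises from $\vec H(M)$ by reversing the edges of these cycles.

A set of $M$-alternating cycles is \emph{compatible} if no free edge lies on two of its members. Let $c'(M)$ be the largest size of a compatible set.

\begin{lemma}\label{easy}
{\rm (a)} Two distinct $M$-alternating hexagons have no free edge in common.

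{\rm (b)} No edge lies on three members of a compatible set.
\end{lemma}

\begin{proof}
(a) They would also share the edges of $M$ at the ends of that edge, but two hexagons share at most one edge.

(b) Only an edge of $M$ needs checking. Every alternating cycle through it uses one of the at most two free edges at its black end.
\end{proof}

\begin{thm}[Lucchesi and Younger \cite{LY}]\label{LY}
In a finite planar digraph, the least number of arcs meeting all directed cycles equals the greatest number of pairwise arc-disjoint directed cycles.
\end{thm}

\begin{lemma}\label{minimax}
$af(H,M)=c'(M)\geq fries(M)$.
\end{lemma}

\begin{proof}
Any other perfect matching is obtained from $M$ by rotating alternating cycles. Hence a set of free edges is anti-forcing if and only if it meets every $M$-alternating cycle. Contract the edges of $M$ in $\vec H(M)$. The result is a planar digraph whose arcs are the free edges and whose directed cycles correspond to the $M$-alternating cycles. Theorem \ref{LY} applied to this digraph is the equality. The inequality follows from Lemma \ref{easy}(a).
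\end{proof}

\section{Maximum anti-forcing number}

The following statement contains Theorems \ref{old} and \ref{oldplus}.

\begin{thm}\label{main}
Let $H$ be a hexagonal system with a perfect matching. Then $Af(H)=Fries(H)$. Moreover, every perfect matching $M$ with $af(H,M)\neq fries(M)$ satisfies $af(H,M)\leq Af(H)-2$.
\end{thm}

\begin{proof}
Lemma \ref{minimax} gives $Af(H)\geq Fries(H)$. The second assertion, applied to an $M$ with $af(H,M)=Af(H)$, gives $Af(H)=fries(M)\leq Fries(H)$. So by Lemma \ref{minimax} it is enough to suppose that $c'(M)>fries(M)$ and to find a perfect matching $M'$ with $c'(M')\geq c'(M)+2$.

Call a cycle \emph{long} if it is not a hexagon. Every compatible set of size $c'(M)$ has a long member. Choose such a set $\A$ and a long member $C\in\A$ so that
\begin{itemize}
\item[(i)] as many members of $\A$ as possible are hexagons, and
\item[(ii)] subject to (i), $C$ encloses as few hexagons as possible.
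\end{itemize}
Exchanging the two colours reverses all edges, so we may assume that $C$ runs clockwise in $\vec H(M)$. Let $U$ be the set of hexagons enclosed by $C$. Call an edge \emph{inner} if it belongs to two hexagons of $U$. Thus each edge of a hexagon of $U$ either is inner or lies on $C$.

\medskip
\noindent{\bf Claim 1.} No long member of $\A$ has an inner edge.
\smallskip

Suppose that $D$ is such a member. If $D$ has at most one vertex on $C$, it encloses a proper subset of $U$, contrary to (ii). So $D$ contains a directed path of inner edges that joins two vertices of $C$ and has no other vertex on $C$. This path and a part of $C$ form a directed cycle $C'$ enclosing a proper subset of $U$. Take the edges of $C$ and $D$ with multiplicity, and remove one copy of each edge of $C'$. What remains is nonempty and has equal in- and out-degree at each vertex, so it contains a directed cycle $D'$. No free edge was taken twice. Hence replacing $C,D$ by $C',D'$ in $\A$ gives a compatible set of the same size, with no hexagon lost. This contradicts (i) if $C'$ is a hexagon and (ii) if it is long, and Claim 1 is proved.
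\medskip

Give the edges of $M$ weight $2$ and the free edges weight $1$. At every vertex inside $C$, the weight entering equals the weight leaving. As the interior of $C$ is simply connected, we can therefore assign integer \emph{heights} to the hexagons of $U$ so that, for each inner edge $e$, the hexagon on the right of $e$ is higher than the one on its left by the weight of $e$. Add a constant to make the greatest height $2$. Since $C$ runs clockwise, we have the following for every $s\in U$.
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{An edge of $s$ runs counterclockwise around $s$ if and only if it is shared with a higher hexagon of $U$.}
\end{equation}
Let $K$ be the set of hexagons of height $2$. By $(*)$ they are clockwise directed cycles. They are pairwise disjoint, because neighbouring hexagons of $U$ differ in height.

\medskip
\noindent{\bf Claim 2.} $K\subseteq\A$.
\smallskip

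Suppose $s\in K\setminus\A$. A free edge of $s$ that lies on $C$ is on no other member of $\A$. A free edge of $s$ that is inner is on no member of $\A$, by Claim 1 and Lemma \ref{easy}(a). So $C$ can be replaced by $s$, contrary to (i). This proves Claim 2.
\medskip

We now define two sets, $N$ of cycles to be gained and $L$ of cycles to be lost.

By Claim 2 the free edges of the hexagons in $K$ are not on $C$, so they are inner. Let $N$ be the set of hexagons on the other side of these edges. They lie in $U$ and have height $1$. None of them is in $\A$, as each shares a free edge with a member of $K\subseteq\A$.

Let $L$ be the set of members of $\A\setminus(K\cup\{C\})$ that share an edge with a hexagon of $K$. Such a shared edge is in $M$ by compatibility, and is not on $C$ by Lemma \ref{easy}(b), so it is inner. By Claim 1, each member of $L$ is thus a hexagon of $U$ of height $0$. It is a directed cycle with a higher neighbour, so by $(*)$ it runs counterclockwise. By $(*)$ again, its neighbours across its three edges in $M$ all lie in $U$ and have height $2$; that is, they lie in $K$.

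Let $M'$ be obtained from $M$ by rotating all hexagons of $K$, and put
$$\A'=\bigl(\A\setminus(L\cup\{C\})\bigr)\cup N .$$

\noindent{\bf Claim 3.} $\A'$ is a compatible set of $M'$-alternating cycles.
\smallskip

The hexagons of $K$ are reversed entirely, and the other members retained from $\A$ have no reversed edge. For a hexagon of $N$, which has height $1$, $(*)$ says that the reversed edges are exactly its counterclockwise edges. So all members of $\A'$ are directed cycles of $\vec H(M')$.

By Lemma \ref{easy}(a), it remains to consider an edge $e\notin M'$ of a long member $D$ of $\A'$. As $D$ has no reversed edge, $e\notin M$. So $e$ is on no member of $\A$ except $D$, and in particular not on $C$. By Claim 1 it is not inner either, so it is on no hexagon of $N$. This proves Claim 3.

\medskip
\noindent{\bf Claim 4.} $|N|\geq |L|+3$.
\smallskip

Identify hexagons with their centres. Three edges of a hexagon lead from black to white when it is traversed clockwise. Let $T$ be the set of the three vectors from the hexagon to its neighbours across these edges; $T$ is the same for all hexagons. In $\vec H(M)$, these three edges are the free edges of a clockwise hexagon, and are the matched edges of a counterclockwise hexagon. Hence
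$$L+T\subseteq K,\qquad K+T=N.$$
Every finite nonempty set $X$ of points satisfies $|X+T|\geq|X|+2$. Indeed, order the plane lexicographically, write $T=\{t_1<t_2<t_3\}$, and let $x=\max X$; then $x+t_2$ and $x+t_3$ are not in $X+t_1$. So $|N|\geq|K|+2$. Likewise $|K|>|L|$, which is also true when $L$ is empty. This proves Claim 4.
\medskip

By Claims 3 and 4,
\[
c'(M')\geq|\A'|=|\A|-1-|L|+|N|\geq c'(M)+2. \qedhere
\]
\end{proof}

\section{An extremal example}

The constant $2$ in Theorem \ref{main} cannot be raised, as the following example from \cite{ZZ} shows. Let $H$ be \emph{triphenylene}, which consists of a hexagon $s$ and three pairwise disjoint neighbours of $s$. Let $M$ be the perfect matching containing the three edges of $s$ that lie on the outer cycle $C$. Then $s$ is the only $M$-alternating hexagon, while $\{s,C\}$ is compatible. So $af(H,M)\geq 2>fries(M)$. As $H$ has only four hexagons, Theorem \ref{main} forces $af(H,M)=2$ and $Af(H)=4$. In the notation of the proof, $K=\{s\}$, $L$ is empty, and $N$ consists of the three outer hexagons.

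The proof also shows that this example is present whenever $af(H,M)$ exceeds $fries(M)$. This recovers one direction of a characterization in \cite{ZZ}.

\begin{cor}
If a hexagonal system $H$ has a perfect matching $M$ with $af(H,M)>fries(M)$, then $H$ contains a triphenylene $H_0$ such that $H-V(H_0)$ has a perfect matching (possibly empty).
\end{cor}

\begin{proof}
In the proof of Theorem \ref{main}, take any $s\in K$, and let $H_0$ consist of $s$ and the three hexagons of $s+T\subseteq N$. These three are $M'$-alternating and cover $V(H_0)$. So $M'$ restricts to a perfect matching of $H-V(H_0)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG} F. Aliyev, N. Gladkov, A lower bound on forcing numbers based on height functions, arXiv:2410.23621.

\bibitem{KR} D. J. Klein, V. Rosenfeld, Forcing, freedom, and uniqueness in graph theory and chemistry, Croat. Chem. Acta 87 (2014) 49--59.

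\bibitem{LYZ} H. Lei, Y.-N. Yeh, H. Zhang, Anti-forcing numbers of perfect matchings of graphs, Discrete Appl. Math. 202 (2016) 95--105; arXiv:1406.3796.

\bibitem{LY} C. L. Lucchesi, D. H. Younger, A minimax theorem for directed graphs, J. London Math. Soc. (2) 17 (1978) 369--374.

\bibitem{Th} W. P. Thurston, Conway's tiling groups, Amer. Math. Monthly 97 (1990) 757--773.

\bibitem{VT} D. Vuki\v{c}evi\'c, N. Trinajsti\'c, On the anti-forcing number of benzenoids, J. Math. Chem. 42 (2007) 575--583.

\bibitem{ZC} M. Zheng, R. Chen, A maximal cover of hexagonal systems, Graphs Combin. 1 (1985) 295--298.

\bibitem{ZZ} X. Zhou, H. Zhang, Some novel minimax results for perfect matchings of hexagonal systems, arXiv:2009.10394.

\end{thebibliography}

\end{document}
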